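\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gam}{Gamma}

\begin{document}
\title{The multiplicative constant for the $\beta$-Meijer-$G$ point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the large gap asymptotics, including the multiplicative constant, at the hard edge of a product of any number of $\beta$-Wishart matrices, for every $\beta>0$. For $\beta=1$ and $\beta=4$ this gives the tail of the smallest singular value of products of real and quaternion Ginibre matrices. The answer involves Barnes' double gamma function and the zeros of an explicit polynomial. These zeros drop out when $\beta=2$.
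\end{abstract}

\section{Introduction and main results}

The smallest squared singular values of a product of $r$ large complex Ginibre matrices are described by the Meijer-$G$ point process \cite{KZ}. This process is determinantal, so the probability that it leaves $[0,s]$ empty can be studied by Riemann--Hilbert methods. Its behavior as $s\to+\infty$ is known up to a factor $1+o(1)$ \cite{CGS,CLM1,CLM}. These methods do not apply to real or quaternion matrices. Here we solve the problem for all three fields, and more generally for every Dyson index $\beta>0$.

\paragraph{$\beta$-Meijer-$G$ point process.} Throughout, $\theta=\beta/2$. For $a>0$ and $x\in(0,\infty)^n$, the $\beta$-Wishart ensemble with covariance $x$ is the probability measure on unordered $n$-tuples of positive numbers given by
\begin{equation}\label{Wishart}
\W_a(x,dy)\ \propto\ {}_0F_0(-x^{-1},y)\prod_{i=1}^n y_i^{a-1}\prod_{i<j}|y_i-y_j|^\beta\,dy .
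\end{equation}
Here ${}_0F_0$ is the hypergeometric function of two vector arguments with Jack parameter $1/\theta$. Let
\[
\nu_1,\dots,\nu_r>-1,\qquad \alpha_j=\theta(\nu_j+1),
\]
and let $x^{(n)}$ be obtained from $(1,\dots,1)$ by applying the Markov kernels $\W_{\alpha_1},\dots,\W_{\alpha_r}$ in turn. This is the $\beta$-product of $r$ Laguerre ensembles in the sense of \cite{GM,Ahn}.

Suppose that $\beta\in\{1,2,4\}$ and that the $\nu_j$ are integers. Then, by the classical formula for the Wishart density, $x^{(n)}$ consists of the squared singular values of $G_r\cdots G_1$. The $G_j$ are independent real, complex or quaternion matrices of size $(n+\nu_j)\times(n+\nu_{j-1})$, $\nu_0=0$, with density proportional to $e^{-\operatorname{Tr}G_j^*G_j}$.

For every $\beta>0$, the points $\theta n x_i^{(n)}$ converge as $n\to\infty$ (Proposition \ref{prop:rods}). We call the limit the $\beta$-Meijer-$G$ point process.

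\paragraph{Gap probability.} We study
\begin{equation}\label{defP}
P(s)=P(s;\alpha_1,\dots,\alpha_r)=\lim_{n\to\infty}\PP\big(\theta n\min_i x^{(n)}_i>s\big).
\end{equation}
The formulas are shortest in terms of
\[
L=(r+1)\Big(\frac{s}{r^r}\Big)^{\frac1{r+1}},\qquad \kappa=\ln\Big(1+\frac1r\Big).
\]

\paragraph{Large gap asymptotics.} Previous results concern either a single matrix or $\beta=2$.

For $r=1$ and $\beta=2$, the constant was established in \cite{Ehr,DKV}. For $r=1$ and general $\beta$, the limit \eqref{defP} was constructed by Ram\'irez and Rider \cite{RR}. Ram\'irez, Rider and Zeitouni \cite{RRZ} found its asymptotics up to an undetermined constant. Forrester \cite{For94} computed the constant for integer $\alpha_1$ and conjectured its general value, and this conjecture was recently proved by Liu and Zhang \cite{LZ}.

For $\beta=2$ and general $r$, the terms of order $L^2$ and $L$ in $\ln P$ are due to Claeys, Girotti and Stivigny \cite{CGS}. The logarithmic and constant terms are due to Charlier, Lenells and Mauersberger \cite{CLM1,CLM}. For square complex matrices, \cite[Theorem 1.1]{CLM} reads
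\begin{equation}\label{CLM}
\ln P(s)=-\frac r4L^2+f(L)+(1-r)\zeta'(-1)+o(1),\qquad f(L)=\frac{r-1}{12}\ln L-\frac{(r^2-1)\kappa+\ln r}{24}.
\end{equation}

For $r\ge2$ and $\beta\neq2$ there is neither a Fredholm determinant nor a log-gas density to start from. We know of no earlier result on the tail of $P$ in this case.

To state our result, let $\Gamma_2$ be Barnes' double gamma function with periods $1$ and $\theta$:
\[
\ln\Gamma_2(x)=\frac{d}{dz}\Big|_{z=0}\sum_{j,k\ge0}(x+j+k\theta)^{-z}.
\]
The polynomial
\begin{equation}\label{poly}
z^{r+1}(z+r)^{r-1}+r^r(z-1)^{r-1}
\end{equation}
has exactly $r-1$ zeros $\tau_1,\dots,\tau_{r-1}$ in the disk $|z|<\sqrt r$ (see Section \ref{sec:layer}). Put
\[
\Pi=\ln\prod_{i}\Big(1+\frac{\tau_i}{r}\Big),\qquad \Delta=\ln\prod_{i\le j}\Big(1+\frac{\tau_i\tau_j}{r}\Big),
\]
and define three real numbers that depend only on $r$:
\begin{gather*}
\mathsf A_r=1-\frac r2+\sum_i\tau_i,\qquad \mathsf B_r=\frac{r-3}{2}\kappa-\Pi,\\
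\mathsf D_r=\frac{\ln(1+r)-(5r^2-18r+26)\kappa}{24}+\frac{r-2}{2}\Pi-\Delta .
\end{gather*}

\begin{theorem}[Large gap asymptotics for all $\beta$]\label{mainthm}
Let $\beta=2\theta>0$, $r\ge2$ and $\nu_1,\dots,\nu_r>-1$. Set
\[
\eps=\theta-1,\qquad m_j=\theta\nu_j+\frac\eps2,\qquad M_1=\sum_{j=1}^rm_j,\qquad M_2=\sum_{j=1}^rm_j^2.
\]
The limit \eqref{defP} exists, and
\[
P(s)=\mathsf C\exp\big(-\mathsf aL^2+\mathsf bL+\mathsf c\ln L+o(1)\big)\qquad\text{as }s\to+\infty,
\]
where
\[
\mathsf a=\frac r{4\theta},\qquad \mathsf b=\frac{M_1+\eps\mathsf A_r}{\theta},\qquad \mathsf c=\frac{r-1}{12}+\frac{(r+2)\eps^2-12M_2}{24\,\theta},
\]
and
\[
\mathsf C=\frac{\Gamma_2(1)}{\prod_{j=1}^r\Gamma_2(\alpha_j)}\exp\bigg\{\frac1\theta\Big(\frac\kappa2(rM_2-M_1^2)+\eps\mathsf B_rM_1+\eps^2\mathsf D_r\Big)-\frac{(r^2-1)\kappa+\ln r}{24}\bigg\}.
\]
\end{theorem}

We do not estimate the rate of the error term. We also do not treat truncated unitary factors, which \cite{CLM} allows when $\beta=2$.

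\subsection{Applications in random matrix theory}

\paragraph{Products of real Ginibre matrices.} Let the $G_j$ have independent $N(0,1)$ entries, and let $\sigma_{\min}$ be the smallest singular value of $G_r\cdots G_1$. Then $\PP(n\sigma_{\min}^2>t)\to P(2^{-r-1}t)$, with $\theta=\frac12$. For two square matrices we have $\tau_1=\sqrt3-1$, and Theorem \ref{mainthm} becomes
\[
\lim_{n\to\infty}\PP(n\sigma_{\min}^2>t)=2^{\frac43}\,3^{-\frac{13}{16}}\,e^{-\frac12\zeta'(-1)}\,L^{\frac1{24}}\,e^{-L^2-\sqrt3\,L}\,(1+o(1)),\qquad L=3\Big(\frac t{32}\Big)^{\frac13}\to\infty .
\]
For one matrix, the corresponding limit is Edelman's law $e^{-t/2-\sqrt t}$ \cite{Ed}.

\paragraph{Products of quaternion Ginibre matrices.} This is the case $\theta=2$. For two square matrices, $\mathsf a=\frac14$, $\mathsf b=\frac{\sqrt3}{2}$ and $\mathsf c=\frac1{24}$.

\subsection{Consistency checks of Theorem \ref{mainthm}}

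\paragraph{Complex matrices.} If $\theta=1$, then $\eps=0$ and $\Gamma_2(1+\nu)=e^{\zeta'(-1)}(2\pi)^{\nu/2}/G(1+\nu)$, where $G$ is Barnes' $G$-function. Theorem \ref{mainthm} then reduces to \cite[Theorem 1.1]{CLM} with $q=0$. Our proof uses only the special case \eqref{CLM}, so the dependence on the $\nu_j$ is an independent check.

\paragraph{One matrix.} The proof requires $r\ge2$, but the formula makes sense for $r=1$, where $\mathsf A_1=\frac12$, $\mathsf B_1=-\ln2$ and $\mathsf D_1=-\frac12\ln2$. It gives $\mathsf C=2^{-\eps(\alpha_1-1)/\theta}\Gamma_2(1)/\Gamma_2(\alpha_1)$. After rescaling, this is the hard edge constant of \cite[Theorem 1.1]{LZ}. For $\beta=1$ and $\nu_1=0$, the formula gives Edelman's law exactly.

\subsection{Outline of the proof}

We first represent the point process through the zeros of the partition function of a gas of hard rods with independent gamma weights. The gap event becomes a convex set, and conditioning on it gives a one-dimensional Gibbs measure of finite range.

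As in \cite{CLM}, we then deform the parameters, but we use only second derivatives. These are variances, and they are needed only to leading order. They determine $\ln P$ up to a symmetric affine function of $\alpha_1,\dots,\alpha_r$.

This affine function is fixed by the case $\alpha_1=1$, where $P$ is a smooth Laplace integral. Its constant term involves the second correction in Laplace's method, which we avoid computing. The duality $\theta\leftrightarrow1/\theta$ of Jack polynomials reduces it to \eqref{CLM} and to a deterministic minimization problem. The minimizer has a boundary layer, which is the source of the numbers $\tau_i$.

\subsection{Organization of the paper}

Section \ref{sec:background} collects known facts. The hard rod representation is proved in Section \ref{sec:rods}, and the second derivatives are computed in Section \ref{sec:hessian}. Section \ref{sec:laplace} treats the case $\alpha_1=1$, and Section \ref{sec:classical} solves the deterministic problem. Section \ref{sec:proof} assembles the proof of Theorem \ref{mainthm}.

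\section{Background}\label{sec:background}

In estimates, $c$ and $C$ denote positive constants that may change from line to line. We write $\Gam(a)$ for the law $\xi^{a-1}e^{-\xi}d\xi/\Gamma(a)$, and $\ps_k(u)=\sum_iu_i^k$.

\paragraph{Jack polynomials.} See \cite[Section VI.10]{Mac} and \cite[Chapters 12 and 13]{ForBook}. Let $C_\lambda$ be the Jack symmetric functions with parameter $1/\theta$, normalized by $\sum_{|\lambda|=k}C_\lambda=\ps_1^k$. They have nonnegative coefficients. With $[t]_\lambda=\prod_i(t-\theta(i-1))_{\lambda_i}$, we have
\begin{equation}\label{Jack1}
C_\lambda(1^n)=c_\lambda[n\theta]_\lambda,\qquad c_\lambda=\frac{|\lambda|!}{\prod_{\square\in\lambda}(\mathrm{arm}+\theta\,\mathrm{leg}+\theta)(\mathrm{arm}+\theta\,\mathrm{leg}+1)} .
\end{equation}
In $n$ variables and up to normalization, multiplication by $x_1\cdots x_n$ adds $1$ to all parts of $\lambda$, and $C_\lambda(x^{-1})$ is the Jack polynomial with index $(-\lambda_n,\dots,-\lambda_1)$.

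The function ${}_0F_0(x,y)$ is positive for real arguments. It satisfies
\[
{}_0F_0(x,y+t1^n)=e^{t\ps_1(x)}{}_0F_0(x,y),\qquad {}_0F_0(-x,y)\le e^{-\ps_1(y)\min x_i}\quad(x,y>0),
\]
and
\begin{equation}\label{Laplace}
\W_aC_\lambda=[a+\theta(n-1)]_\lambda\,C_\lambda .
\end{equation}
For these facts see Brennecken and R\"osler \cite{BR}.

We also use the formula of Okounkov and Olshanski \cite{OO}, in the following probabilistic form (cf.\ \cite{AN}). If $g_0,\dots,g_n$ are independent $\Gam(\theta)$ variables and $y_1,\dots,y_n$ are the zeros of $\sum_ig_i\prod_{j\ne i}(z-x_j)$, then
\begin{equation}\label{OO}
\E\,C_\lambda(y)=\frac{[n\theta]_\lambda}{[(n+1)\theta]_\lambda}\,C_\lambda(x_0,\dots,x_n).
\end{equation}

A law on unordered $n$-tuples of nonnegative numbers with $\E\,\ps_1^k\le C^k(2k)!$ is determined by the moments $\E\,C_\lambda$. Indeed, the square roots of the entries, with random signs and in random order, have exponential moments.

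\paragraph{The double gamma function.} See \cite{Ru}. We have $\Gamma_2(x)/\Gamma_2(x+\theta)=\Gamma(x)/\sqrt{2\pi}$. As $a\to+\infty$,
\begin{equation}\label{Barnes}
\ln\Gamma_2(a+\gamma)\sim-\frac{e^{\gamma\partial}}{(e^{\partial}-1)(e^{\theta\partial}-1)}\ln a .
\end{equation}
The operator is expanded in powers of $\partial=d/da$, with $\partial^{-1}\ln a=a\ln a-a$ and $\partial^{-2}\ln a=\frac12a^2\ln a-\frac34a^2$. The expansion may be differentiated.

\paragraph{Inequalities.} We use four standard results.
\begin{itemize}
\item Harris' inequality: increasing functions of independent variables are positively correlated.
\item Pr\'ekopa's theorem: marginals of log-concave functions are log-concave.
\item The Brascamp--Lieb inequality \cite{BL}: if a probability density is $e^{-V}$ times a log-concave function and $\nabla^2V>0$, then $\Var F\le\E[\nabla F\cdot(\nabla^2V)^{-1}\nabla F]$.
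\item The Demko--Moss--Smith bound \cite{DMS}: if $\mathcal A$ is a symmetric band matrix with $c\le\mathcal A\le C$, then
\begin{equation}\label{DMS}
|(\mathcal A^{-1})_{ij}|\le C'e^{-c'|i-j|},
\end{equation}
where $c',C'$ depend only on $c$, $C$ and the bandwidth.
\end{itemize}

\begin{lemma}\label{lem:force}
Let $e^{-H}$ be a smooth probability density on $\R$ for which $H'$ has all moments. Let $K\ge1$ be a smooth function with $|H''|\le K$ and $|K'|\le K$. Then each moment of $G=H'/\sqrt K$ is bounded by a constant that depends only on its order.
\end{lemma}
\begin{proof}
Use $\E[H'F]=\E[F']$ with $F=(H')^{2k-1}K^{-k}$. This gives $\E\,G^{2k}\le(2k-1)\E\,G^{2k-2}+k\,\E|G|^{2k-1}$. Now apply H\"older's inequality.
\end{proof}

We will apply the lemma to the conditional law of one coordinate given all the others.

\section{A hard rod representation}\label{sec:rods}

In this section $r\ge1$. Extend $\alpha_1,\dots,\alpha_r$ by $\alpha_{k+r}=\alpha_k+\theta$, and let $\xi_k\sim\Gam(\alpha_k)$, $k\ge1$, be independent. The \emph{rod} $j$ covers the sites $j,\dots,j+r$ and has weight $b_j=1/(\xi_j\cdots\xi_{j+r})$. Almost surely $\sum b_j<\infty$. Define
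\[
Y(t)=\sum_{I}\prod_{j\in I}tb_j,
\]
where $I$ runs over finite sets of disjoint rods $j\ge1$. Let $Y_N$ be the same sum over rods contained in $[1,N]$.

The overlap graph of the rods is claw-free. By the Chudnovsky--Seymour theorem \cite{CS}, $Y_N$ therefore has only real zeros, which are negative. (The weighted case follows by replacing vertices with cliques, scaling, and taking limits.) Moreover $Y_N\to Y$, and $|Y(t)|\le\prod(1+|t|b_j)=e^{o(|t|)}$. Hence
\[
Y(t)=\prod_{i\ge1}(1+tu_i),\qquad u_1\ge u_2\ge\dots>0,\qquad \ps_1(u)=\sum_jb_j,\qquad \ps_2(u)=\sum_{|i-j|\le r}b_ib_j .
\]

\begin{proposition}\label{prop:rods}
The power sums of $(\theta nx^{(n)})^{-1}$ converge jointly in law to those of $u$. Consequently the ordered entries converge as well. The law of $u$ is symmetric in $\alpha_1,\dots,\alpha_r$. If $\min\alpha_l>k$, then
\begin{equation}\label{moments}
\E\,\ps_1(u)^k=\sum_{|\lambda|=k}c_\lambda\prod_{(i,j)\in\lambda}\prod_{l=1}^r\frac1{\alpha_l+\theta(i-1)-j}.
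\end{equation}
\end{proposition}

\subsection{Gamma distributed spectral weights}

Let $\widetilde Y$ be defined like $Y$, using only the rods $j\ge r+1$. Put $\mu(t)=\widetilde Y(t)/(\xi_1\cdots\xi_rY(t))$.

\begin{lemma}\label{lem:weights}
Conditionally on $u$, the process $(\mu(t))_{t>0}$ has the law of $\sum_ig_iu_i/(1+tu_i)$, where the $g_i$ are independent $\Gam(\theta)$ variables.
\end{lemma}

We prove this by integrating by parts along a flow of the Bogoyavlensky hierarchy \cite{Bog}. The switching argument in (d) below is the one behind the conserved charges of claw-free models \cite{ECF}.

\begin{proof}
Fix $t>0$. We first work on $[1,N]$ and omit $N$ from the notation. Give a rod configuration $I$ the probability $\prod_{j\in I}tb_j/Y(t)$. Let $\rho_j$ be the probability that $j\in I$, with $\rho_j=0$ unless $1\le j\le N-r$. Consider the vector field
\[
V=\sum_{k=1}^N(\rho_{k-r}-\rho_k)\,\xi_k\partial_{\xi_k}.
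\]

(a) \emph{$V$ preserves the measure $\prod d\xi_k/\xi_k$.} Let $\pi_k=1-\sum_{j=k-r}^k\rho_j$ be the probability that $k$ is uncovered. If the rod $j$ covers $k$, then $\xi_k\partial_{\xi_k}\rho_j=-\rho_j\pi_k$. So the divergence is $\sum_k(\rho_k-\rho_{k-r})\pi_k$. It vanishes because $\sum_k\rho_k(1-\pi_k)$ and $\sum_k\rho_{k-r}(1-\pi_k)$ both equal $\sum_{0\le j-i\le r}\rho_i\rho_j$.

(b) Since $\alpha_{k+r}-\alpha_k=\theta$, we have $\sum_k\alpha_k(\rho_{k-r}-\rho_k)=\theta\sum_j\rho_j=\theta tY'(t)/Y(t)$.

(c) Let $D_{i,j}$ be the partition function of $[i,j]$ with weight $t$ for each rod and $\xi_k$ for each uncovered site. Set $D_{i,i-1}=1$, and $D_{i,j}=0$ for $j<i-1$. Then $\rho_j=tD_{1,j-1}D_{j+r+1,N}/D_{1,N}$ and $\mu(t)=D_{r+1,N}/D_{1,N}$. Use
\[
\xi_{j+r}D_{j+r+1,N}=D_{j+r,N}-tD_{j+2r+1,N},\qquad \xi_jD_{1,j-1}=D_{1,j}-tD_{1,j-r-1}.
\]
The resulting sums telescope, and we get
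\[
\sum_k\xi_k(\rho_{k-r}-\rho_k)=\sum_j\rho_j(\xi_{j+r}-\xi_j)=t\mu(t)-t\frac{D_{1,N-r}}{D_{1,N}} .
\]
The last quotient is at most $1/(\xi_{N-r+1}\cdots\xi_N)$, so all its moments tend to $0$.

(d) \emph{For $t'\ne t$, we have $VY(t')=0$ and $V\mu(t')=t\,\dfrac{\mu(t')-\mu(t)}{t-t'}$.} Put $b_0=1/(\xi_1\cdots\xi_r)$. Then $V\ln b_j=\sum_{d=1}^r(\rho_{j+d}-\rho_{j-d})$ for all $j\ge0$. Thus $Y(t)\,VY(t')$ is a sum over pairs consisting of a red configuration, with activity $t'$, and a blue one, with activity $t$. Each pair is counted with the factor $\sum\operatorname{sgn}(i-j)$, summed over overlapping blue rods $i$ and red rods $j$.

The components of the overlap graph of such a pair are either two coinciding rods or paths that run from left to right with alternating colors. A path with an even number of rods contributes $+1$ if it starts red and $-1$ if it starts blue. All other components contribute $0$. Exchanging the colors on an even path preserves the weight. Hence $VY(t')=0$.

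For $b_0\widetilde Y(t')$ we add a red rod at $0$, with weight $b_0$. Only the path starting at this rod survives the cancellation. Let $\Sigma_{\rm e}$ and $\Sigma_{\rm o}$ be the total weights of the pairs in which this path is even and odd, respectively. Then
\[
Y(t)\,V\big(b_0\widetilde Y(t')\big)=\Sigma_{\rm e},\qquad b_0\widetilde Y(t')Y(t)=\Sigma_{\rm e}+\Sigma_{\rm o},\qquad b_0\widetilde Y(t)Y(t')=\frac{t'}t\Sigma_{\rm e}+\Sigma_{\rm o}.
\]
The last identity comes from exchanging the colors on that path. Solving for $\Sigma_{\rm e}$ proves (d).

Next, $\mu(t)\le b_0$, and $t\mu(t)\le D_{r+1,N}/D_{r+2,N}=\xi_{r+1}+t\hat\mu(t)$, where $\hat\mu$ is the function $\mu$ of the sequence $(\xi_k)_{k\ge r+2}$. Iterating, we see that each moment of $\mu(t)$ stays bounded as $N\to\infty$. The same holds for $\sum\rho_j\le\sum\min(1,tb_j)$.

By (a), $\E[V\Phi]=\E[\Phi\sum_k(\xi_k-\alpha_k)(\rho_{k-r}-\rho_k)]$. Take for $\Phi$ the product of $\mu(t_1)\cdots\mu(t_l)$ and a test function of finitely many values of $Y$, and let $N\to\infty$. Writing $\E_u$ for the conditional expectation given $u$, we obtain
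\[
\E_u\Big[\mu(t)\prod_i\mu(t_i)\Big]=\theta\frac{Y'(t)}{Y(t)}\,\E_u\Big[\prod_i\mu(t_i)\Big]+\sum_i\E_u\Big[\frac{\mu(t_i)-\mu(t)}{t-t_i}\prod_{j\ne i}\mu(t_j)\Big].
\]
This recursion determines all conditional moments. The process in the statement satisfies the same recursion, because $\E[(g_i-\theta)F]=\E[g_i\partial_{g_i}F]$. That process has exponential moments, so the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rods}}

The idea of recovering a hard edge limit from consistent finite corners goes back to \cite{BO}. For general $\beta$ it appears in \cite{AN}.

\paragraph{Rank one steps.} Let $v$ be a finite or summable sequence of nonnegative numbers. Let $\K_a(v,\cdot)$ be the law of the sequence $v'$ defined by
\[
\prod_i(1+tv_i')=\prod_i(1+tv_i)\Big(1+\frac t\xi\sum_i\frac{g_iv_i}{1+tv_i}\Big),
\]
where $\xi\sim\Gam(a)$ and $g_i\sim\Gam(\theta)$ are independent. (This is a form of the $Q$-operator of \cite{KMS}.) The $v_i'$ are the eigenvalues of $\operatorname{diag}(v)(1+\xi^{-1}\sqrt g\sqrt g^{\,T})$. So, for fixed $\xi$ and $g$, the ordered $v_i'$ are increasing and homogeneous functions of $v$.

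Let $u^{(k)}$ be the sequence $u$ built from $(\xi_j)_{j>k}$. Prepending a site $0$ multiplies $Y(t)$ by $1+t\mu(t)/\xi_0$. Lemma \ref{lem:weights} therefore shows that
\begin{equation}\label{step}
\operatorname{Law}(u^{(k-1)})=\operatorname{Law}(u^{(k)})\,\K_{\alpha_k}.
\end{equation}

In $n$ variables $x=v^{-1}$, we have
\begin{equation}\label{Keig}
\K_aC_\lambda(x)=\frac{[a+\theta(n-1)]_\lambda}{[a+\theta n]_\lambda}\,C_\lambda(x).
\end{equation}
For $a=\theta$ this is \eqref{OO} with $x_0=0$. Weighting by the $k$-th power of $\prod x_i'/x_i=\xi/(\xi+\sum g_i)$ changes $a$ into $a+k$, which gives \eqref{Keig} for $a\in\theta+\mathbb N$. The coefficients of $\prod(z-x_i')$ are linear in the Dirichlet vector $(\xi,g)/(\xi+\sum g_i)$. So both sides are rational in $a$, and \eqref{Keig} holds for all $a>0$.

Comparing moments by \eqref{Laplace} and \eqref{Keig}, we find that $\W_a=\W_{a+\theta}\K_a$, and that $\K_a$ commutes with all $\K_{a'}$ and $\W_{a'}$.

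The same weighting shows that $C_\lambda(v)$ is an eigenfunction of $\K_a$ for large $a$. Now $\E[C_\lambda(v')\,|\,\xi]$ is a polynomial in $1/\xi$, and the moments $\E\,\xi^{-k}$ are linearly independent functions of $a$. Hence
\begin{equation}\label{condeig}
\E[C_\lambda(v')\,|\,\xi]=e_\lambda(\xi)\,C_\lambda(v)
\end{equation}
for some function $e_\lambda$. Setting variables equal to zero shows that $e_\lambda$ does not depend on $n$. By dominated convergence, \eqref{condeig} extends to summable $v$.

\paragraph{Corners.} Apply the kernel in \eqref{OO} $M-n$ times to $\theta M(v_1,\dots,v_M)$, and let $M\to\infty$. By the method of moments we obtain a random $n$-tuple $v^{[n]}$, characterized by
\begin{equation}\label{corner}
\E\,C_\lambda(v^{[n]})=[n\theta]_\lambda\,C_\lambda(v).
\end{equation}
By \eqref{condeig}, taking the corner commutes with $\K_a$. Indeed, conditionally on $\xi$, the two compositions have the same moments, and these satisfy $\E\,\ps_1^k\le C^k(k!)^2$. So the corners of the $u^{(k)}$ also satisfy \eqref{step}.

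A telescoping sum gives $\E\,\ps_1(u^{(rm)})=\theta^{-1}\prod_{j=1}^r(\alpha_j+\theta m-1)^{-1}$. Both $\Var\ps_1(u^{(rm)})$ and $\E\,\ps_2(u^{(rm)})$ are $O(m^{-2r-1})$. Hence the power sums of $(\theta m)^ru^{(rm)}$ tend in probability to $(\theta^{-1},0,0,\dots)$. At this point $C_\lambda$ takes the value $c_\lambda$, by \eqref{Jack1}. It follows from \eqref{corner} that the corner of $(\theta m)^ru^{(rm)}$ tends in probability to $1^n$.

By \eqref{step}, monotonicity and homogeneity, we conclude that
\[
\operatorname{Law}(u^{[n]})=\lim_{m\to\infty}\delta_{(\theta m)^{-r}1^n}\,\K_{\alpha_{rm}}\cdots\K_{\alpha_1}.
\]
The law of $(x^{(n)})^{-1}$ is given by the same limit. This is because
\[
\W_{\alpha_1}\cdots\W_{\alpha_r}=\W_{\alpha_1+\theta m}\cdots\W_{\alpha_r+\theta m}\,\K_{\alpha_{rm}}\cdots\K_{\alpha_1},
\]
and by \eqref{Laplace} the first $r$ kernels on the right send $1^n$ to $(\theta m)^r(1^n+o(1))$ in probability. So $u^{[n]}$ has the law of $(x^{(n)})^{-1}$. This law is symmetric in $\alpha$, since the $\K_a$ commute.

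By \eqref{corner}, $\E_u F(u^{[n]}/(\theta n))\to F(u)$ for every symmetric function $F$. Taking $F=\ps_k$ and $F=\ps_k^2$ proves the convergence. Finally, \eqref{Laplace} gives
\[
\W_aC_\lambda(x^{-1})=\frac{C_\lambda(x^{-1})}{\prod_{(i,j)\in\lambda}(a+\theta(i-1)-j)},\qquad a>\lambda_1 .
\]
Together with \eqref{Jack1} and \eqref{corner}, this yields \eqref{moments}.\qed

\subsection{The gap event}

Put $w_k=\xi_kY_k(-s)/Y_{k-1}(-s)$. Then $w_k=\xi_k$ for $k\le r$, and
\begin{equation}\label{riccati}
\xi_k=w_k+\frac{s}{w_{k-1}\cdots w_{k-r}},\qquad k>r .
\end{equation}
This recursion plays the role of the Riccati diffusion of \cite{RR}. Let $\G_{s,N}=\{w_1,\dots,w_N>0\}$ and $\G_s=\bigcap_N\G_{s,N}$. Write $z_k=\ln\xi_k$, and for a real sequence $x$ put
\[
Z_k(x)=\ln\big(e^{x_k}+\mathbf 1_{k>r}\,s\,e^{-x_{k-1}-\dots-x_{k-r}}\big),\qquad x_*=\ln\frac{rL}{r+1}.
\]
For the constant sequence $x_*$ we have $Z_k=\ln L$ when $k>r$.

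\begin{lemma}\label{lem:gap}
The event $\G_{s,N}$, $N\le\infty$, holds if and only if there is an $x$ with $z_k\ge Z_k(x)$ for all $k\le N$. In particular, it is increasing in $z$ and convex in $(z,\ln s)$. The limit \eqref{defP} exists and equals $\PP(\G_s)$. For $L\ge1$,
\begin{equation}\label{crude}
P(s)\ge e^{-CL^2},\qquad P(se^{-t})\le e^{CL^2t}P(s)\quad(t\ge0).
\end{equation}
\end{lemma}
\begin{proof}
If $z_k\ge Z_k(x)$ for all $k$, then $w_k\ge e^{x_k}$ by induction. Conversely, take $x=\ln w$. Convexity holds because $Z_k$ is convex in $(x,\ln s)$.

For $N>r$, the values of $s$ for which $\G_{s,N}$ holds form an interval $[0,s_N)$. At $s_N$, let $k$ be the first index with $Y_k(-s_N)=0$. If $k<N$, then $Y_{k+1}(-s_N)<0$, which contradicts continuity. So $s_N$ is the smallest zero of $Y_N(-\,\cdot)$, and $s_N\downarrow1/u_1$. Hence $\{su_1<1\}\subset\G_s\subset\{su_1\le1\}$.

Taking $x\equiv x_*$ gives $\PP(\G_s)\ge\prod_k\PP(\xi_k\ge L)\ge e^{-CL^2}$. By Pr\'ekopa's theorem, $\ln\PP(\G_s)$ is concave in $\ln s$. This gives the second bound, and it shows that $u_1$ has no atoms. Now use Proposition \ref{prop:rods}.
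\end{proof}

\section{Asymptotics of the second derivatives in $\alpha_1,\dots,\alpha_r$}\label{sec:hessian}

Fix a small $\delta>0$. Put $k_*=rL/\theta$, so that $\alpha_k=Lk/k_*+O(1)$. Let
\[
N_0=\lfloor(1-\delta)k_*\rfloor,\qquad N=r\lfloor(1+3\delta)L/\theta\rfloor,\qquad P_N(s;\alpha)=\PP(\G_{s,N}).
\]

\begin{proposition}\label{prop:hessian}
As $s\to\infty$, uniformly for $\alpha$ in compact subsets of $(0,\infty)^r$, we have $P_N/P\to1$ and
\[
\partial_{\alpha_i}\partial_{\alpha_j}\Big(\ln P_N+\sum_{l=1}^r\ln\Gamma_2(\alpha_l)\Big)=\frac{\kappa(r\mathbf 1_{i=j}-1)-\mathbf 1_{i=j}\ln L}{\theta}+O(\sqrt\delta)+o(1).
\]
The constant in $O(\sqrt\delta)$ is independent of $\delta$.
\end{proposition}

The rest of this section is the proof. Constants may depend on $\delta$ unless we say otherwise. Let $\Q=\PP(\,\cdot\,|\,\G_{s,N})$, $x_k=\ln w_k$ and $d_k=x_k-x_*$. The substitution \eqref{riccati} has Jacobian $1$. So under $\Q$ the density of $x\in\R^N$ is proportional to $e^{-H}$, where
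\[
H=\sum_{k=1}^N(U_k-x_k),\qquad U_k=\xi_k-(\alpha_k-1)z_k,\qquad z_k=\ln\xi_k=Z_k(x).
\]
Call an event \emph{typical} if its complement has $\Q$-probability smaller than every negative power of $L$. The following events are typical.
\begin{itemize}
\item[(T1)] $\xi_k\le L^3$ for $k\le N$, by \eqref{crude}. Then \eqref{riccati} gives $|d_k|\le C\ln L$ for $k\le N-r$.
\item[(T2)] $\xi_k\ge\alpha_k-L^{2/3}$ for $k\le N$, and $\xi_k\ge(1+\delta/2)L$ for all $k>(1+\delta)k_*$. This follows from Harris' inequality.
\item[(T3)] $|\partial_jH|\le L^{0.01}\big(\sum_{k=j}^{j+r}(\xi_k+\alpha_k+1)\big)^{1/2}$ for $j\le N-r$, by Lemma \ref{lem:force}.
\end{itemize}
By \eqref{crude}, each moment of $\xi_k$ and $z_k$, $k\le N$, under $\Q$ is bounded by a power of $L$. Atypical events are therefore negligible in all the expectations below.

\subsection{Truncation}

Assume (T1) and (T2). Let $k'=(1+\delta)k_*$ and $k''=(1+2\delta)k_*$. Define
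\[
\chi_k=\mathbf 1_{k>k'}\min\big(1,e^{(k-k'')/\ln^2L}\big),\qquad \tilde x_k=x_*+(1-\chi_k)d_k,
\]
so that $\tilde x_k=x_*$ for all $k\ge k''$. For $k'+r<k\le k''+r$, convexity and the Lipschitz property of $Z_k$ give
\[
Z_k(\tilde x)\le(1-\chi_k)z_k+\chi_k\ln L+C\chi_k/\ln L\le z_k .
\]
For larger $k$ we have $Z_k(\tilde x)=\ln L\le z_k$. For smaller $k$ we have $Z_k(\tilde x)\le z_k+e^{-\sqrt L}$.

Adding $t$ to all $z_k$ amounts to multiplying $s$ by $e^{-(r+1)t}$. By Lemma \ref{lem:gap}, $\G_{s'}$ holds with $s'=s\exp(-(r+1)e^{-\sqrt L})$. Hence, by \eqref{crude},
\[
P(s)\le P_N(s)\le(1+o(1))P(s')\le(1+o(1))P(s).
\]

\subsection{Localization}

\begin{lemma}\label{lem:local}
For a suitable constant $C_0$, the following convex event is typical:
\[
\mathcal D=\big\{|d_k|\le C_0\text{ for }k\le N_0,\quad |d_k|\le L^{-1/4}\text{ for }\sqrt L\le k\le N_0\big\}.
\]
\end{lemma}
\begin{proof}
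For $k>r$ put $\sigma_k=d_{k-r}+\dots+d_k$ and $\ell_k=d_k-\sigma_k/(r+1)$. Then
\[
y_k:=z_k-\ln L=\ell_k+q(\sigma_k),\qquad q(\sigma)=\ln\frac{r+e^{-\sigma}}{r+1}+\frac\sigma{r+1}.
\]
The function $q$ is strictly convex and comparable to $\min(\sigma^2,|\sigma|)$. Also $q''(0)=r/(r+1)^2$ and $0\le\sigma q'-q\le Cq$. Define
\begin{align*}
\widetilde U_k&=L(e^{y_k}-y_k)+(L-\alpha_k+1)q(\sigma_k), & E_k&=y_k(e^{y_k}-1)+q(\sigma_k), && k>r,\\
\widetilde U_k&=\tfrac{L}{r+1}(re^{d_k}-kd_k), & E_k&=|d_k|(1+e^{d_k}), && k\le r .
\end{align*}
For $k>r$, the difference $U_k-\widetilde U_k$ equals $(L-\alpha_k+1)\ell_k$ up to a constant. These terms telescope up to bounded coefficients, leaving the linear terms that we included in $\widetilde U_1,\dots,\widetilde U_r$. Hence
\begin{equation}\label{forces}
\partial_jH=\sum_k\partial_j\widetilde U_k+O(1),\qquad j\le N-r .
\end{equation}
For $k>r$ we compute
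\[
d\cdot\nabla\widetilde U_k=Ly_k(e^{y_k}-1)+(L-\alpha_k+1)q(\sigma_k)+(\xi_k-\alpha_k+1)(\sigma q'-q)(\sigma_k).
\]
Assume (T1)--(T3). For $k\le(1-\delta/3)k_*$ it follows that
\begin{equation}\label{coercive}
d\cdot\nabla\widetilde U_k\ge cLE_k-CL\,\mathbf 1_{k\le r}.
\end{equation}
We also have $|d_k|\le C(E_k+\sqrt{E_k})$ and $\xi_k\le CL(1+E_k)$. For $k>r$ we have $|\nabla\widetilde U_k|\le CL(E_k+\sqrt{E_k})$. Combining these bounds with $|d_j|\le C\ln L$ and (T3) gives
\begin{align}
|d_j||\nabla\widetilde U_k|&\le CL\ln L\,(E_j+E_k),\qquad k>r,\label{comm}\\
|d_j|(|\partial_jH|+1)&\le CL^{0.99}(E_j+\dots+E_{j+r})+CL^{0.03}.\label{lhs}
\end{align}

Fix $k_0\le N_0$. Let $\omega_j=e^{-|j-k_0|/\ln^2L}$ for $j\le(1-\delta/2)k_*$, and $\omega_j=0$ otherwise. Multiply \eqref{forces} by $\omega_jd_j$ and sum over $j$. In the term containing $\widetilde U_k$, replace $\omega_j$ by $\omega_k$. By \eqref{comm}, the error is at most $C(L/\ln L)\sum\omega_kE_k+O(e^{-\sqrt L})$, where the last term accounts for the cutoff. Now \eqref{coercive} and \eqref{lhs} give
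\[
cL\sum_k\omega_kE_k\le CL^{0.03}\ln^2L+CL\omega_1 .
\]
So $E_{k_0}\le C$, and $E_{k_0}\le L^{-0.9}$ if $k_0\ge\sqrt L$. This proves the lemma.
\end{proof}

Conditionally on $\mathcal D$, the density of $(x_1,\dots,x_{N_0})$ is $\exp(-\sum_{k\le N_0}U_k)$ times a log-concave function. Indeed, the conditional probability that $w_{N_0+1},\dots,w_N>0$ is log-concave by Pr\'ekopa's theorem, as in Lemma \ref{lem:gap}. The Hessian of $U_k$ is the quadratic form
\begin{equation}\label{hessU}
\xi_k\,(dz_k)^2+\mathbf 1_{k>r}(\xi_k-\alpha_k+1)\,q''(\sigma_k)\,(d\sigma_k)^2 .
\end{equation}
On $\mathcal D$ we have $\xi_k-\alpha_k\ge cL$, and $dx_k=dz_k+O(1)\,d\sigma_k$. So \eqref{hessU} is at least $cL(dx_k)^2$. The Brascamp--Lieb inequality gives
\begin{equation}\label{poincare}
\Var_\Q(F\,|\,\mathcal D)\le CL^{-1}\sup_{\mathcal D}|\nabla F|^2\qquad\text{for }F=F(x_1,\dots,x_{N_0}).
\end{equation}

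\subsection{The variance}

Let $(h_k)$ be a fixed $r$-periodic sequence with mean $\bar h$, and let $h_k'=h_k-\bar h$. Put $S=\sum_{k\le N}h_kz_k$. The second derivative in the direction $h$ of $\ln P_N+\sum\ln\Gamma_2(\alpha_l)$ is
\begin{equation}\label{second}
\Var_\Q S+\sum_{j=1}^rh_j^2(\ln\Gamma_2)''(\alpha_j+\theta N/r)=\Var_\Q S-\frac{\ln((1+3\delta)L)}\theta\sum_{j=1}^rh_j^2+o(1).
\end{equation}
Split $S=S_0+S_1$, where $S_0$ is the sum over $k\le N_0$. The event $\G_{s,N}$ is convex in $z$. So the Brascamp--Lieb inequality in the variables $z$, followed by Harris' inequality, gives
\[
\Var_\Q S_1\le\sum_{N_0<k\le N}h_k^2\,\E_\Q\xi_k^{-1}\le\sum_{N_0<k\le N}\frac{h_k^2}{\alpha_k-1}=O(\delta),
\]
with a constant independent of $\delta$.

To treat $S_0$, put
\[
F=\sum_jv_j\partial_jH,\qquad v_j=\frac{(r+1)h_j'}{(r+1)L-\alpha_j}\,\mathbf 1_{2\sqrt L\le j\le N_0-r}.
\]
Away from the ends of its support, any $r$ consecutive entries of $v$ have sum $O(L^{-2})$. So on $v$ the maps $\sigma$ and $\ell$, and their adjoints, act to leading order as multiplication by $1$ and by $r/(r+1)$, respectively. By \eqref{hessU}, on $\mathcal D$ and for $3\sqrt L\le j\le N_0-3r$,
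\[
\partial_jF=\frac{Lr^2+(L-\alpha_j)r}{(r+1)^2}\,v_j+o(1)=\frac{r}{r+1}h_j'+o(1).
\]
For the same $j$,
\[
\partial_jS_0=h_j-\frac1{r+1}\sum_{k=j}^{j+r}h_k+o(1)=\frac r{r+1}h_j'+o(1).
\]
For the remaining $O(\sqrt L)$ indices, both derivatives are bounded. By \eqref{poincare}, $\Var_\Q(F-S_0)\to0$. Integration by parts gives $\E_\Q F=0$ and
\[
\E_\Q F^2=\sum_jv_j\,\E_\Q\partial_jF=\sum_{j\le N_0}\frac{r\,h_j'^2}{(r+1)L-\alpha_j}+o(1)=\frac r\theta\ln\Big(\frac{r+1}{r+\delta}\Big)\sum_{j=1}^rh_j'^2+o(1).
\]
Hence $\Var_\Q S=\frac{r\kappa}\theta\sum_{j=1}^r h_j'^2+O(\sqrt\delta)+o(1)$. Together with \eqref{second}, this proves Proposition \ref{prop:hessian}.\qed

\section{Asymptotics for $\alpha_1=1$}\label{sec:laplace}

From now on $r\ge2$ and $p=r-1$. Let $\gamma\in(0,\infty)^p$, extended to all $k\in\mathbb Z$ by $\gamma_{k+p}=\gamma_k+\theta$. In this section and the next, we write $\alpha_k=a+\gamma_k$, where $a\ge0$ is a new parameter. Let $T=\sum_{k\ge1}1/(\xi_k\cdots\xi_{k+p})$, where the $\xi_k\sim\Gam(\alpha_k)$ are independent.

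Translating $y$ in \eqref{Wishart} shows that $\W_1(x,\{\min y_i>t\})=e^{-t\ps_1(x^{-1})}$. Apply Proposition \ref{prop:rods} with $p$ factors, and use the symmetry in the parameters. This gives
\begin{equation}\label{base}
\ln P(s;1,a+\gamma_1,\dots,a+\gamma_p)=\ln\E\,e^{-sT}=:\mathcal Z_1(a,s).
\end{equation}
In the variables $x_k=\ln\xi_k$, this is a Laplace integral with formal Hamiltonian
\[
H=\sum_{k\ge1}\big(e^{x_k}-\alpha_kx_k+b_k\big),\qquad b_k=s\,e^{-x_k-\dots-x_{k+p}}.
\]
We set $b_k=0$ for $k\le0$. With $\varphi_0(a)=a\ln a-a$, the deterministic counterpart of $\mathcal Z_1$ is
\[
\mathcal Z_0(a,s)=-\min_x\sum_{k\ge1}\big(e^{x_k}-\alpha_kx_k+\varphi_0(\alpha_k)+b_k\big).
\]
The summands are nonnegative and convex, and the minimizer exists and is unique.

We treat both cases together, using a parameter $\hbar\in\{0,1\}$. Let $S_n(a)$ be the part of degree $n$ in $(\hbar,\theta,\gamma)$ of
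\begin{equation}\label{Sn}
-\sum_{j=1}^p\frac{\hbar\theta\,e^{\gamma_j\partial}}{(e^{\hbar\partial}-1)(e^{\theta\partial}-1)}\ln a .
\end{equation}
By \eqref{Barnes}, the function $\mathcal S_1(a)=\sum_j\ln\Gamma_2(a+\gamma_j)$ has the expansion $\theta^{-1}\sum_nS_n$ with $\hbar=1$. Let $\mathcal S_0$ be the solution of $\mathcal S_0(a)-\mathcal S_0(a+\theta)=\sum_j\varphi_0(a+\gamma_j)$ that has this expansion with $\hbar=0$.

Let $\Omega=[0,\infty)^2\setminus\{(0,0)\}$ and $\Lambda(a,s)=a+s^{1/(r+1)}$. We say that a function $F$ has \emph{weight} $d$ if $F(ta,t^{r+1}s)=t^dF(a,s)$ for $t>0$.

\subsection{A uniform expansion}

\begin{proposition}\label{prop:expansion}
There are homogeneous polynomials $F_n(a,s)$ of degree $n$ in $(\hbar,\theta,\gamma)$, with coefficients real analytic on $\Omega$, that have the following properties. We have $F_n(a,0)=S_n(a)$, and $F_n-S_n$ has weight $2-n$. For $\hbar\in\{0,1\}$, fixed $\theta$ and $\gamma$, and every $K\ge2$,
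\[
\theta\big(\mathcal Z_\hbar(a,s)+\mathcal S_\hbar(a)\big)=\sum_{n=0}^KF_n(a,s)+O(\Lambda^{1-K})\qquad\text{as }\Lambda\to\infty,\text{ uniformly on }\Omega .
\]
\end{proposition}

The proof is Laplace's method, carried out uniformly in the dimension in the spirit of \cite{HS}.

\begin{proof}
Write $\langle\cdot\rangle$ for the expectation under the measure tilted by $e^{-sT}$ if $\hbar=1$, and for evaluation at the minimizer if $\hbar=0$. In both cases $\langle F\,\partial_jH\rangle=\hbar\langle\partial_jF\rangle$. Differentiating in $a$ (first with $T$ truncated) gives
\begin{equation}\label{aderiv}
\partial_a(\mathcal Z_\hbar+\mathcal S_\hbar)=\lim_{m\to\infty}\Big(\sum_{k\le pm}\langle x_k\rangle+\mathcal S_\hbar'(a+\theta m)\Big).
\end{equation}

\paragraph{The frozen problem.} For $(a,s)\in\Omega$, consider the equations
\begin{equation}\label{frozen}
e^{y_k}=a+b_{k-p}(y)+\dots+b_k(y),\qquad k\ge1 .
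\end{equation}
Their truncations to finitely many sites are solved by minimizing a coercive function. Any solution has $e^{y_k}\ge b_j$ for $j\le k\le j+p$. This implies, in turn,
\begin{equation}\label{chain}
b_j^{r+1}\le s,\qquad e^{y_k}\le C\Lambda,\qquad b_j\ge cs\Lambda^{-r},\qquad e^{y_k}\ge c\Lambda .
\end{equation}
Passing to the limit, we obtain a bounded solution $y(a,s)$ of \eqref{frozen}.

Where $c\Lambda\le e^{x_k}\le C\Lambda$ for all $k$, the Hessian of $H$ is a band matrix between $c\Lambda$ and $C\Lambda$. The same is true of its averages along segments, so \eqref{DMS} applies to them. It follows that the bounded solution is unique. It also follows that $y_k$ converges exponentially fast to the solution $x(a,s)$ of
\begin{equation}\label{bulk}
e^x-rse^{-rx}=a .
\end{equation}
By the implicit function theorem in $\ell^\infty$, $y$ is analytic on $\Omega$. Let $\mathcal A$ be the Hessian at $y$. By the resolvent identity, $(\mathcal A^{-1})_{ij}$ differs from its translation invariant analogue on $\mathbb Z$ by $O(\Lambda^{-1}e^{-c(i+j)})$. By a Neumann series, these decay estimates persist for $(a,s)$ in a complex neighborhood of $\{\Lambda=1\}$. They extend to other $\Lambda$ by scaling.

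\paragraph{Concentration.} Fix $l\ge0$ and $pl<k\le pl+p$. Put
\[
a'=a+\theta l,\qquad \Lambda'=\Lambda(a',s),\qquad d=x-y(a',s),\qquad \delta_j=\alpha_j-a'=\gamma_{j-pl}.
\]
Let $B_j=b_{j-p}+\dots+b_j$. Let $G$ be the maximum of $|e^{x_j}-\alpha_j-B_j|/(1+e^{x_j}+B_j)^{1/2}$ over the window $|j-k|\le3\Lambda'^{\,0.1}$. By Lemma \ref{lem:force}, $G\le\Lambda'^{\,0.01}$ outside an event whose probability is smaller than every negative power of $\Lambda'$.

We have $B_j\le2e^{x_j}+C(1+G^2)$ and $e^{x_j}\le2(\alpha_j+B_j)+C(1+G^2)$. Arguing as for \eqref{chain}, we get $b_j+e^{x_j}\le C(\Lambda'+G^2)$ for $j$ in a slightly smaller window. If $G\le\Lambda'^{\,0.01}$, we get in the same way $e^{x_j}\ge c\Lambda'$ for $|j-k|\le2\Lambda'^{\,0.1}$. In that case $x$ satisfies \eqref{frozen} at $(a',s)$ with error $O(\Lambda'^{\,0.51})$. Then \eqref{DMS} yields $|d_j|\le C\Lambda'^{\,-0.49}$ for $|j-k|\le\Lambda'^{\,0.1}$.

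The exceptional event is negligible. Indeed, the moments of $b_j$ and $e^{x_j}$ are polynomially bounded, and $e^{x_j}$ dominates $\Gam(\alpha_j)$ stochastically by Harris' inequality. Therefore, for every $m$,
\begin{equation}\label{dmoments}
\langle|d_j|^m\rangle\le C_m\Lambda'^{\,-m/3},\qquad|j-k|\le\Lambda'^{\,0.1}.
\end{equation}

\paragraph{Local expansion.} Write $\partial_jH=(\mathcal Ad)_j+\mathcal N_j(d)-\delta_j$, with $\mathcal A$ taken at $(a',s)$. The function $\mathcal N_j$ is local and vanishes to second order at $d=0$. Its Taylor coefficients have weight $1$. For a monomial $F$ in $d$, integration by parts gives
\begin{equation}\label{SD}
\langle d_iF\rangle=\sum_{|j-i|\le\ln^2\Lambda'}(\mathcal A^{-1})_{ij}\big\langle\hbar\,\partial_jF+\delta_jF-\mathcal N_jF\big\rangle,
\end{equation}
up to an error smaller than every negative power of $\Lambda'$.

Expand $\mathcal N_j$ to high order and iterate \eqref{SD}, starting from $\langle d_k\rangle$. By \eqref{dmoments}, each iteration improves the bound on every term by a factor $\Lambda'^{\,-1/3}$, up to logarithms. Afterwards, the restrictions on the sums can be removed by \eqref{DMS}. We obtain an asymptotic expansion of $\langle d_k\rangle$. Its $n$-th term has weight $-n$ and is a homogeneous polynomial of degree $n$ in $\hbar$ and the $\delta_j$. The coefficients of this polynomial decay exponentially in $|j-k|$.

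The $\delta_j$ are linear in $(\theta,\gamma)$. Summing over one period, we get
\[
\sum_{k=pl+1}^{pl+p}\langle x_k\rangle\sim\sum_{n\ge0}(X_n+Y_{n,l})(a+\theta l,s),
\]
uniformly in $l$. Here $X_n$ is computed from the translation invariant problem, and the correction $Y_{n,l}$ is $O(e^{-cl}\Lambda^{-n})$. Both are homogeneous polynomials of degree $n$ in $(\hbar,\theta,\gamma)$, with coefficients analytic on $\Omega$. Both have weight $-n$, except for $X_0=p\,x(a,s)$.

\paragraph{Summation.} Insert this in \eqref{aderiv}. Apply the Euler--Maclaurin formula to the $X_n$, and Taylor's formula at $a$ to the $Y_{n,l}$. After multiplication by $\theta$, the lower endpoint contributes $\sum_nG_n(a,s)$, where
\[
G_n=-\int X_n\,da+\frac\theta2X_{n-1}+\theta\sum_lY_{n-1,l}+\cdots
\]
is a finite sum, homogeneous of degree $n$ in $(\hbar,\theta,\gamma)$.

It remains to choose the primitives. For $s=0$ the left side of \eqref{aderiv} is $\mathcal S_\hbar'$, so we can choose them with $G_n(a,0)=S_n'(a)$. As $a\to\infty$, analyticity and scaling give $X_n(a,s)-X_n(a,0)=O(sa^{-n-r-1})$. So for $s>0$ we can choose them with $G_n-S_n'=O(sa^{-n-r})$. This difference then has weight $1-n$.

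With this choice, the upper endpoint cancels $\mathcal S_\hbar'(a+\theta m)$ in the limit. Hence
\[
\theta\,\partial_a(\mathcal Z_\hbar+\mathcal S_\hbar)=\sum_{n\le K}G_n+O(\Lambda^{-K}).
\]
Since $r\ge2$, we may define $F_n=S_n-\int_a^\infty(G_n-S_n')$. This function is analytic up to $a=0$, because $\partial_aF_n=G_n$ is. Finally, $\mathcal Z_\hbar\to0$ as $a\to\infty$. Integrating from $+\infty$ completes the proof.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{prop:duality}
Put $\hat\gamma_j=\gamma_j-\hbar$. Each $F_n$ is a polynomial in $\hat\gamma$, $\theta-\hbar$ and $\hbar\theta$.
\end{proposition}
\begin{proof}
We must show that $F_n$ is invariant under the involution $(\hbar,\theta)\mapsto(-\theta,-\hbar)$, with $\hat\gamma$ fixed. For $S_n$ this is clear from \eqref{Sn}.

By \eqref{Jack1} and \eqref{moments}, for large $a$ the number $\E\,T^k/k!$ is the value at $\hbar=1$ of
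\[
\sum_{|\lambda|=k}\prod_{(i,j)\in\lambda}\frac{1}{(\hbar\,\mathrm{arm}+\theta\,\mathrm{leg}+\theta)(\hbar\,\mathrm{arm}+\theta\,\mathrm{leg}+\hbar)\prod_{l=1}^p\big(a+\hat\gamma_l+\theta(i-1)-\hbar(j-1)\big)} .
\]
This rational function is homogeneous in $(a,\hat\gamma,\hbar,\theta)$. Transposing $\lambda$ shows that it is invariant. Passing to cumulants, we see that $\theta\,\partial_s^k\mathcal Z_1(a,0)$ is the value at $\hbar=1$ of an invariant rational function $R_k$, which is homogeneous of degree $2-k(r+1)$.

Let $\hbar=1$ and $a\to\infty$. For $t\in[0,1]$, consider $\theta\mathcal Z_1-\sum_{n\le K}(F_n-S_n)$ at the point $(a,ta^{r+1})$. By Proposition \ref{prop:expansion}, this function is $O(a^{1-K})$. Its $2k$-th derivative in $t$ is $O(a^{C_k})$ with $C_k$ independent of $K$, because $\langle T^m\rangle\le\E\,T^m=O(1)$. By interpolation, its $k$-th derivative is $O(a^{C_k+1-K/2})$.

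Since $K$ is arbitrary, $\sum_n\partial_s^kF_n(a,0)$ is the expansion of $R_k$ in powers of $1/a$, for each $k\ge1$. By homogeneity this holds for all $\hbar$. So all Taylor coefficients of $F_n$ at $s=0$ are invariant. Since $F_n$ is analytic on $\Omega$, it is invariant too.
\end{proof}

\section{The deterministic problem}\label{sec:classical}

\subsection{The boundary layer}\label{sec:layer}

We first locate the zeros of \eqref{poly}. Put
\[
\omega=z+r,\qquad t(z)=z\omega^p,\qquad u(z)=\frac{\omega(z-1)}z,\qquad z'=-\frac rz .
\]
Then $u(z')=u(z)$, and the $2r$ zeros of \eqref{poly} are the solutions of $t(z')=t(z)$.

On the circle $|z|=\sqrt r$ we have $|z+r|=\sqrt r\,|z+1|$. So a zero on this circle satisfies $|z+1|=|z-1|$. This leaves only $\pm i\sqrt r$, and both are zeros. The logarithmic derivative of $z^{r+1}\omega^p/(z-1)^p$ vanishes only at $\pm\sqrt r$, so all zeros are simple. The remaining $2p$ zeros come in pairs $\tau_i,\tau_i'$ with $|\tau_i|<\sqrt r$.

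Now let $y$ solve \eqref{frozen} with $a=0$ and $s=r^r$. Put $w_k=e^{y_k}$ and $\eta_k=\ln(w_k/r)$. Then
\begin{equation}\label{layer}
w_k=b_{k-p}+\dots+b_k,\qquad b_kw_k\cdots w_{k+p}=r^r\qquad(k\ge1),
\end{equation}
and $(w_k,b_k)\to(r,1)$ exponentially fast.

\begin{proposition}\label{prop:layer}
We have
\begin{align*}
\sum_{k\ge1}(r+1-w_k-b_k)&=(r+1)\sum_i\tau_i-\frac{p(r+2)}2,\\
\sum_{k\ge1}\eta_k&=\frac{p(p-1)}2\kappa-p\,\Pi,\\
\sum_{k\ge1}\big(k-\tfrac12\big)\eta_k&=\frac{p^2}2\Pi-p\,\Delta-\frac{p(p-1)(2p-1)}{12}\kappa .
\end{align*}
\end{proposition}

The proof follows the classical method of commuting difference operators (see \cite{MM}), here with a singular spectral curve.

\begin{proof}
Let $v_k=w_k+b_{k+1}=w_{k+1}+b_{k-p}$. On sequences $(\phi_k)_{k\ge0}$, define
\[
(\mathcal T\phi)_k=\phi_{k+r}-w_{k+1}\phi_{k+p},\qquad(\mathcal X\phi)_k=\phi_{k+r+1}-v_{k+1}\phi_{k+r}.
\]
These operators commute if $v_{j+r}+w_j=w_{j+r+1}+v_j$ and $w_jv_{j+p}=v_jw_{j+r}$ for all $j\ge1$. The first identity follows from the two expressions for $v_k$. The second reduces to $b_jw_j=b_{j+1}w_{j+r}$, which follows from \eqref{layer}.

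For $t\ne0$, a solution of $\mathcal T\phi=t\phi$ is determined by $r$ consecutive values $\phi_k,\dots,\phi_{k+p}$. The operator $\mathcal X$ acts on this $r$-dimensional space. Its characteristic polynomial can be computed in the limit $k\to\infty$, where the coefficients are constant. In that limit, $\omega^k$ is a joint eigenvector with eigenvalues $t(z)$ and $t(z)u(z)$. So there is a nonzero solution of $\mathcal T\phi=t\phi$ and $\mathcal X\phi=tu\phi$. Equivalently,
\begin{equation}\label{lax}
\phi_{k+r}=t\phi_k+w_{k+1}\phi_{k+p},\qquad t(\phi_{k+1}-u\phi_k)=b_{k+1-p}\,\phi_{k+r}\qquad(k\ge0).
\end{equation}
By the second equation for $k<p$, we may normalize $\phi_k=u^k$ for $k\le p$. By the first equation, each $\phi_k$ is a polynomial in $t$ and $u$, and $z^p\phi_k$ is a monic polynomial in $z$ of degree $k+p$.

We claim that the order of vanishing $o_k$ of $\phi_k$ at $\omega=0$ is at least $k$. Suppose that this first fails at $k=j+1$, where $j\ge p$. Then the first equation in \eqref{lax} gives $o_{j+r}=o_{j+1}$, while the second gives $o_{j+r}=p+o_{j+1}$. This contradiction proves the claim.

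Thus $\phi_k=\omega^kP_k(z)/z^p$, where $P_k$ is monic of degree $p$, and
\begin{equation}\label{Prec}
P_k=(z-1)^kz^{p-k}\quad(k\le p),\qquad\omega P_{k+r}=zP_k+w_{k+1}P_{k+p}.
\end{equation}
Since $\phi_k$ is a polynomial in $t$ and $u$, we have $\phi_k(\tau_i)=\phi_k(\tau_i')$. With $\omega_i=\tau_i+r$ and $\omega_i'=\tau_i'+r$, this reads
\begin{equation}\label{nodes}
P_k(\tau_i)=\Big(\frac{\omega_i'}{\omega_i}\Big)^k\Big(\frac{\tau_i}{\tau_i'}\Big)^pP_k(\tau_i'),\qquad i=1,\dots,p.
\end{equation}
Here $|\omega_i'/\omega_i|^p=|\tau_i/\tau_i'|<1$. Hence $P_k\to P_\infty=\prod_i(z-\tau_i)$ exponentially fast.

Let $e_k$ be the coefficient of $z^{p-1}$ in $P_k$. By \eqref{Prec}, $w_{k+1}-r=e_{k+r}-e_k$. So $\sum(w_k-r)=rp/2-r\sum\tau_i$. By \eqref{layer}, the same sum equals $r\sum(b_k-1)-rp/2$. These two identities give the first formula.

Next let $c_k=P_k(-r)/P_\infty(-r)$. By \eqref{Prec},
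\[
\ln c_k=k\kappa-\Pi\quad(k\le p),\qquad\eta_{k+1}=\ln c_k-\ln c_{k+p}.
\]
Therefore
\[
\sum_{k\ge1}\eta_k=\sum_{k=0}^{p-1}\ln c_k,\qquad\sum_{k\ge1}\big(k-\tfrac12\big)\eta_k=p\sum_{k\ge0}\ln c_k-\sum_{k=0}^{p-1}\big(p-k-\tfrac12\big)\ln c_k .
\]
It remains to show that $\sum_{k\ge0}\ln c_k=-\Delta$. Let
\[
N_k=\det\Big[\omega_i^{j}-\Big(\frac{\omega_i'}{\omega_i}\Big)^k\Big(\frac{\tau_i}{\tau_i'}\Big)^p\omega_i'^{\,j}\Big]_{1\le i\le p,\ 0\le j<p}.
\]
Expand $P_k$ in powers of $\omega$ and apply Cramer's rule to \eqref{nodes}. This gives $N_{k+1}=c_kN_k$. Hence
\[
\prod_{k\ge0}c_k^{-1}=\frac{N_0}{N_\infty}=\frac{\det[\tau_i^{-j}-\tau_i'^{\,-j}]_{i,j=1}^p}{\det[\tau_i^{-j}]_{i,j=1}^p}=\prod_{i\le j}\Big(1+\frac{\tau_i\tau_j}r\Big).
\]
In the last step we used that $(z^{-j}-z'^{-j})/(z^{-1}-z'^{-1})$ is a monic polynomial of degree $j-1$ in $z^{-1}+z'^{-1}$. Both determinants therefore reduce to Vandermonde determinants.
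\end{proof}

\subsection{Evaluation of the minimum}

For $m\in\R^r$ and $\eps\in\R$, with $M_1=\sum m_j$ and $M_2=\sum m_j^2$, define
\[
\mathsf F(m,\eps)=-\frac r4L^2+(M_1+\eps\mathsf A_r)L+\Big(\frac{r+2}{24}\eps^2-\frac{M_2}2\Big)\ln L+\frac\kappa2(rM_2-M_1^2)+\eps\mathsf B_rM_1+\eps^2\mathsf D_r .
\]
For $a_0\in\R$, let $m(a_0,\eps)$ be the vector with entries $-\eps/2$ and $a_0+(j-r/2)\eps/p$, $j=1,\dots,p$.

\begin{proposition}\label{prop:classical}
Let $\hbar=0$ and $\gamma_j=a_0+(j-\frac12)\theta/p$. Then, as polynomials in $a_0$ and $\theta$,
\[
(F_0+F_1+F_2)(0,s)=\mathsf F\big(m(a_0,\theta),\theta\big).
\]
\end{proposition}
\begin{proof}
Both sides are linear combinations of $L^2$, $L$, $\ln L$ and $1$. So it suffices to compute $\theta(\mathcal Z_0+\mathcal S_0)$ at $a=0$ up to $o(1)$, for $a_0,\theta>0$. Put $h=\theta/p$, so that $\alpha_k=a_0+(k-\frac12)h$.

Let $x(a)$ solve \eqref{bulk}. Put $w=e^x$, $b=se^{-rx}$ and $\varphi=ax-w-b$. Then $\varphi'=x$ and $x'=1/(w+r^2b)$. At $a=0$,
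\[
b=\frac L{r+1},\qquad x=\ln L-\kappa,\qquad\varphi=-L,\qquad bx'=\frac1{r(r+1)},\qquad b'=-\frac1{r+1}.
\]
Differentiation shows that a primitive of $\varphi$ is
\[
\Psi=\tfrac12a^2x-\tfrac34w^2+\frac{r^2-r+1}{r-1}\,wb+\tfrac34rb^2 .
\]
It satisfies $\Psi(0)=rL^2/(4p)$, and $\Psi-\partial^{-2}\ln a\to0$ as $a\to\infty$. Integrating by parts and then using $b/w$ as the variable of integration, we also find
\[
\int_0^\infty bx''\,da=\frac{\ln(1+r)-1}{r(r+1)} .
\]

We use the trial sequence $\tilde x_k=x(\alpha_k)+\eta_k$. It satisfies $\partial_kH(\tilde x)=O(e^{-ck})+O(1/(L+k))$. On the segment from $\tilde x$ to the minimizer, the Hessian is at least $c\operatorname{diag}(L+k)$. So $\tilde x$ gives the minimum up to an error $O(1/L)$.

First omit $\eta$. Then $\alpha_kx_k-e^{x_k}=(\varphi+b)(\alpha_k)$, and
\[
b_k=\Big(b-\frac{h^2r(r^2-1)}{24}\,bx''\Big)\big(\alpha_k+\tfrac\theta2\big)+O\big((L+k)^{-3}\big).
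\]
Apply the midpoint form of the Euler--Maclaurin formula. By \eqref{Sn},
\[
\mathcal S_0(a)=\big(-h^{-1}\partial^{-2}+\tfrac h{24}\big)\ln(a+a_0)+o(1)\qquad\text{as }a\to\infty,
\]
which cancels the contribution of the upper endpoint. So, up to $O(1/L)$, the sequence $x(\alpha_k)$ contributes
\begin{equation}\label{part1}
-\frac{\Psi(a_0)}h+\frac h{24}x(0)+\int_{a_0}^{a_0+\theta/2}b\,da+\frac\theta{24}\big(\ln(1+r)-1\big)
\end{equation}
to $\mathcal Z_0+\mathcal S_0$.

Now add $\eta$. Near the boundary, $x(\alpha_k)=x(0)+x'(0)\alpha_k+O(k^2/L^2)$. The gradient of $\sum(e^{x_k}+b_k)$ vanishes at $x(0)+\eta$. At the constant sequence $x(0)$, its $k$-th entry is $\max(r-k,0)\,b(0)$. So, up to $O(1/L)$, the additional contribution is
\begin{equation}\label{part2}
L\Big(\sum_i\tau_i-\frac{p(r+2)}{2(r+1)}\Big)+\sum_{k\ge1}\alpha_k\eta_k+\frac1{r(r+1)}\sum_{k=1}^r(r-k)\alpha_k ,
\end{equation}
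where we used the first formula of Proposition \ref{prop:layer}.

The integral in \eqref{part1} and the last term of \eqref{part2} add up to $\frac{\theta L}{2(r+1)}\cdot\frac1h+\frac\theta{24}+O(1/L)$ once the former is counted with the density $1/h$ of the sites, as the Euler--Maclaurin formula requires. Explicitly,
\[
\frac1h\int_{a_0}^{a_0+\theta/2}b\,da+\frac1{r(r+1)}\sum_{k=1}^r(r-k)\alpha_k=\frac{pL}{2(r+1)}+\frac\theta{24}+O(1/L).
\]
Expanding $\Psi(a_0)$ at $0$ and multiplying by $\theta$, we obtain
\begin{align*}
\theta(\mathcal Z_0+\mathcal S_0)={}&-\frac r4L^2+\Big(pa_0+\theta\sum_i\tau_i-\frac{\theta p}2\Big)L-\Big(\frac{pa_0^2}2-\frac{\theta^2}{24p}\Big)(\ln L-\kappa)\\
&+\frac{\theta^2}{24}\ln(1+r)+\theta a_0\sum_k\eta_k+\frac{\theta^2}p\sum_k\big(k-\tfrac12\big)\eta_k+O(1/L).
\end{align*}
For $m=m(a_0,\theta)$ we have
\[
M_1=pa_0-\frac\theta2,\qquad M_2=pa_0^2+\theta^2\Big(\frac14+\frac{p^2-1}{12p}\Big).
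\]
Insert Proposition \ref{prop:layer} and compare the coefficients of $L$, $\ln L$, $\kappa$, $\Pi$ and $\Delta$. The result is $\mathsf F(m,\theta)+O(1/L)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

The limit \eqref{defP} exists by Lemma \ref{lem:gap}. Let $\eps=\theta-1$ and $m_j=\alpha_j-1-\eps/2$, as in the theorem. With $f$ as in \eqref{CLM}, put
\[
R(s;\alpha)=\ln P(s;\alpha)+\sum_{j=1}^r\ln\Gamma_2(\alpha_j)-\ln\Gamma_2(1)-\frac{\mathsf F(m,\eps)}\theta-f(L).
\]
We must show that $R\to0$ as $s\to\infty$.

\paragraph{A one-parameter family.} Take $\alpha=(1,\gamma)$ with $\gamma_j=1+a_0+(j-\frac12)\eps/p$, where $a_0$ is such that all $\gamma_j>0$. Then $m=m(a_0,\eps)$.

By Proposition \ref{prop:duality}, $(F_0+F_1+F_2)(0,s)$ is a polynomial in $\hat\gamma$ and $\theta-\hbar$, plus a term $\hbar\theta\tilde f(s)$. For reasons of degree, $\tilde f$ does not depend on $\theta$ or $\gamma$. The first part is determined by its values at $\hbar=0$, which are given by Proposition \ref{prop:classical}. Hence \eqref{base} and Proposition \ref{prop:expansion} yield
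\[
\ln P(s;1,\gamma)+\sum_{j=1}^p\ln\Gamma_2(\gamma_j)=\frac{\mathsf F(m,\eps)}\theta+\tilde f(s)+O(1/L).
\]
Take $\theta=1$ and $a_0=0$, so that $\ln\Gamma_2(1)=\zeta'(-1)$. Comparison with \eqref{CLM} gives $\tilde f(s)=f(L)+o(1)$. Therefore $R\to0$ on this family, for every $\theta$.

\paragraph{General parameters.} Let $\mathcal C=[C^{-1},C]^r$ be a cube that contains the given $\alpha$, as well as two members of the above family with different values of $a_0$. The Hessian of $\mathsf F/\theta$ in $\alpha$ is exactly the main term in Proposition \ref{prop:hessian}. So on $\mathcal C$, the function $R$ is within $O(\sqrt\delta)+o(1)$ of an affine function of $\alpha$. Since $\delta$ is arbitrary, it is within $o(1)$ of one.

By Proposition \ref{prop:rods}, $R$ is symmetric in $\alpha$. Averaging over permutations gives
\[
R(s;\alpha)=R_0(s)+R_1(s)\sum_{j=1}^r\alpha_j+o(1),\qquad\alpha\in\mathcal C .
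\]
The left side tends to $0$ at two points with different values of $\sum\alpha_j$. Hence $R_0(s)\to0$ and $R_1(s)\to0$, and the theorem follows.\qed

\end{document}
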